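\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\epsilon}
\newcommand{\HH}{\mathcal H}
\newcommand{\FF}{\mathcal F}
\newcommand{\ex}{\mathbb E}
\newcommand{\pr}{\mathbf{Pr}}
\newcommand{\Bin}{\mathbf{Bin}}

\title{Timing the stripping process with exponential clocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Gao's bounds on the stripping number of a random uniform hypergraph below the $k$-core threshold and inside the critical window. In the subcritical regime the proof removes a logarithmic factor and gives the correct order. The same construction yields the bounds on the maximum depth of a vertex outside the $k$-core.
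\end{abstract}

\section{Introduction}

Fix an integer $k$, and call a vertex of a hypergraph \emph{light} if its degree is below $k$ and \emph{heavy} otherwise. Starting from $H_0=H$, let $H_{i+1}$ be what remains of $H_i$ once its light vertices and the edges meeting them are deleted. This is the \emph{parallel $k$-stripping process}, and we call the passage from $H_i$ to $H_{i+1}$ \emph{round $i$}. The sequence stabilises at the \emph{$k$-core} of $H$, its largest subhypergraph without light vertices. The \emph{stripping number} $s(H)$ is the least $i$ for which $H_i$ is the $k$-core.

Let $\HH_r(n,m)$ be chosen uniformly from the $r$-uniform hypergraphs on $[n]$ with $m=cn$ edges. Throughout, $r,k\ge2$ are fixed with $(r,k)\ne(2,2)$, and $c=c(n)$ lies between two positive constants. A non-empty $k$-core appears at a critical density $c_{r,k}$, and we write
\[
\xi=|c-c_{r,k}|.
\]
For constant $c\ne c_{r,k}$, Achlioptas and Molloy~\cite{am} showed that the stripping number is $O(\log n)$. For constant $c<c_{r,k}$ it is $\Theta(\log\log n)$, by Jiang, Mitzenmacher and Thaler~\cite{jmt} (see also~\cite{g1}), who also found an additive term of order $\xi^{-1/2}$. Gao and Molloy allowed $\xi$ to tend to zero with $n$. We quote their result, in the form given in~\cite{g2}, for comparison only.

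\begin{theorem}[\cite{gm}]\label{thm:gm}
For every small constant $\eps>0$, a.a.s.\ $s(\HH_r(n,cn))$ is
\begin{enumerate}
\item[(a)] $\Theta(\xi^{-1/2}\log n)$ when $c\ge c_{r,k}+n^{-1/2+\eps}$;
\item[(b)] $\Omega(n^{1/4-\eps/2})$ when $\xi\le n^{-1/2+\eps}$;
\item[(c)] $\Omega(\xi^{-1/2})$ when $c\le c_{r,k}-n^{-1/2+\eps}$.
\end{enumerate}
\end{theorem}

Gao~\cite{g2} supplied the upper bounds $O(n^{3/4+\eps})$ in range (b) and $O(\xi^{-1/2}\log(1/\xi)+\log\log n)$ in range (c). Her proof couples the hypergraph with a supercritical one, imports the analysis of~\cite{gm} for the latter, and then follows the drift of the total light degree through several phases. The last phase uses results on component sizes.

A second parameter arises from clustering in random XORSAT~\cite{am}. A \emph{stripping sequence} is a list of vertices that can be deleted in turn, each being light when its turn comes. The \emph{depth} of a vertex outside the $k$-core is the length of a shortest stripping sequence ending with it. For $0<\xi<1/\log^7n$, the maximum depth is placed between two powers of $1/\xi$ in~\cite{gm} above the threshold, and in~\cite{g2} below it.

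We prove both main theorems of~\cite{g2} directly. Our starting point is the device of Janson and Luczak~\cite{jl}, who found the $k$-core of a random graph by giving each half-edge an exponential clock; the cut-off line of Kim~\cite{kim} is a close relative. With these clocks, the total light degree is determined throughout the process by two simple functions of independent random variables. Besides elementary probability, we use only Kolmogorov's maximal inequality and the bounded differences inequality.

As usual, a.a.s.\ means with probability tending to $1$ as $n\to\infty$. Implicit constants may depend on $r$, $k$, $\eps$ and the bounds on $c$, and on nothing else.

\section{Main results}

Let $f(\mu)$ be the probability that a Poisson variable with mean $\mu$ is at least $k-1$. The threshold, found in~\cite{psw} for graphs and in~\cite{molloy,kim} for hypergraphs, is
\begin{equation}\label{eq:threshold}
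c_{r,k}=\frac1r\inf_{\mu>0}h(\mu),\qquad\text{where } h(\mu)=\frac{\mu}{f(\mu)^{r-1}}.
\end{equation}
We use~\eqref{eq:threshold} only as a definition.

\begin{theorem}\label{thm:strip}
Let $\eps>0$ be a constant.
\begin{enumerate}
\item[(a)] If $c\le c_{r,k}-n^{-1/2+\eps}$, then a.a.s.\ $s(\HH_r(n,cn))=O(\xi^{-1/2}+\log\log n)$.
\item[(b)] If $\xi\le n^{-1/2+\eps}$, then a.a.s.\ $s(\HH_r(n,cn))=O(n^{3/4+\eps/2})$.
\end{enumerate}
\end{theorem}

\noindent\textbf{Remark.} Both parts are slightly stronger than those of~\cite{g2}. In (a), the first term matches Theorem~\ref{thm:gm}(c), and the second is needed already for constant $c$~\cite{jmt}. The bound in (b) still does not match Theorem~\ref{thm:gm}(b).

\begin{theorem}\label{thm:depth}
There is a constant $b=b(r,k)$ with the following property. If $c=c_{r,k}-\xi$ and $0<\xi\le1/\log n$, then a.a.s.\ the maximum depth of a vertex outside the $k$-core of $\HH_r(n,cn)$ is at most $\xi^{-b}$ and is $\Omega\big((\xi+n^{-1/2}\log n)^{-1/2}\big)$.
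\end{theorem}

\noindent\textbf{Remark.} In~\cite{g2} the lower bound is written as $\xi^{-a}$. No depth exceeds $n$, so this presupposes $\xi\ge n^{-A}$ for some constant $A\ge1$. In that case Theorem~\ref{thm:depth} gives it with $a=1/(5A)$.

\section{The allocation-partition model}

As in~\cite{gm,g2}, we work in the model $AP_r(n,m)$, a variant of one due to Cain and Wormald~\cite{cw}. Each of $rm$ labelled \emph{points} is placed independently in a uniformly random vertex of $[n]$. Independently of this allocation, the points are partitioned uniformly into $m$ \emph{edges} of size $r$. The degree of a vertex is its number of points, and deleting a vertex deletes every edge that has a point in it.

Given the partition, the edges are $m$ independent uniform $r$-tuples of vertices. They form $m$ distinct $r$-sets with probability
\[
\prod_{i=0}^{m-1}\frac{r!\big(\binom nr-i\big)}{n^r}=(1-O(1/n))^m=\Omega(1),
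\]
and on this event they are distributed as $\HH_r(n,m)$. Hence it suffices to prove our theorems for $AP_r(n,m)$.

\section{Proof of Theorem~\ref{thm:strip}}

For $\eps\ge1/2$, part (b) is trivial because $s\le n$, and part (a) follows from the case of smaller $\eps$. So we assume that $\eps<1/2$ and $c\le c_{r,k}+n^{-1/2+\eps}$. Put
\[
\theta=\frac{r-1}{r},\qquad \eta=n^{-1/2}\log n .
\]

\subsection{Proof outline}

We strip one edge at a time and estimate the total light degree when a fraction $y$ of the edges remains. In the subcritical regime, the estimate shows that one round decreases $y$ by an amount of order $\xi+(y-y_*)^2$, for a certain constant $y_*$. Passing $y_*$ therefore takes $O(\xi^{-1/2})$ rounds. Once $y$ is small, a round takes it to at most $y^{6/5}$, and $O(\log\log n)$ further rounds suffice. Rounds are counted in a similar way, through a bottleneck and then a doubly exponential phase, in~\cite{jmt} and in the study of bootstrap percolation by Janson, {\L}uczak, Turova and Vallier~\cite{jltv}.

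\subsection{Stripping with clocks}

The following procedure generates the partition and strips it at the same time. It combines the clocks of~\cite{jl} with the queue order of SLOW-STRIP from~\cite{gm}.

Allocate the points, and give each point $p$ an independent exponential \emph{clock} $\tau_p$ of rate $1$. We assume that the clocks are distinct, as is almost surely the case. Initially every point is \emph{free} and $T_m=0$. During the procedure, a vertex is light if it has fewer than $k$ free points. For $j=m,m-1,\dots,1$, \emph{step $j$} is as follows.
\begin{enumerate}
\item Among the free points in light vertices, choose as \emph{leader} one whose vertex has been light the longest, breaking ties by label. If there is no such point, choose the free point with the least label.
\item The leader and the $r-1$ other free points with the smallest clocks form an edge $e_j$ and cease to be free. Let $T_{j-1}$ be the largest of these $r-1$ clocks.
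\end{enumerate}
Let $G_j$ have vertex set $[n]$ and edges $e_1,\dots,e_j$. Its points are those that are free at the start of step $j$, and they all have clocks greater than $T_j$.

\begin{lemma}\label{lem:law}
$G_m$ is distributed as $AP_r(n,m)$. The increments $T_{j-1}-T_j$ are independent, and $T_{j-1}-T_j$ is a sum of independent exponential variables with rates $rj-1,\dots,rj-r+1$.
\end{lemma}

\begin{proof}
Condition on the allocation, on $e_m,\dots,e_{j+1}$ and on $T_m,\dots,T_j$. This determines the leader of step $j$. By induction and the memoryless property, the values $\tau_p-T_j$ for the other $rj-1$ free points are independent exponentials of rate $1$. So the $r-1$ points chosen form a uniformly random subset, and, independently of this subset, $T_{j-1}-T_j$ has the stated law. Given the allocation, a partition determines the order in which its edges would be formed. Each partition thus has the same probability $\prod_j\binom{rj-1}{r-1}^{-1}$.
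\end{proof}

Let $L_j$ be the total degree of the light vertices of $G_j$, and let $j_0$ be the largest $j\ge0$ with $L_j=0$. In every step $j>j_0$ the leader lies in a light vertex. Define
\begin{align*}
V(t)&=\{v: v\text{ contains at least $k$ points with clocks greater than $t$}\},\\
D(t)&=|\{p:\tau_p>t\text{ and $p$ lies in a vertex of }V(t)\}|.
\end{align*}
These depend on the allocation and the clocks, and make no reference to the procedure.

\begin{lemma}\label{lem:identity}
For $j\ge j_0$, the set of heavy vertices of $G_j$ is $V(T_j)$, and $L_j=rj-D(T_j)$.
\end{lemma}

\begin{proof}
The points of $G_j$ have clocks greater than $T_j$, so its heavy vertices lie in $V(T_j)$. Conversely, let $v\in V(T_j)$. In steps $m,\dots,j+1$, a point with clock greater than $T_j$ can be used only as a leader. So $v$ stays heavy until it first supplies a leader. As all leaders of these steps lie in light vertices, $v$ supplies none. Its points in $G_j$ are therefore exactly those with clocks greater than $T_j$.
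\end{proof}

\begin{lemma}\label{lem:round}
For $j\ge j_0$, one parallel round applied to $G_j$ leaves exactly the edges $e_1,\dots,e_{\pi(j)}$, where $\pi$ is non-decreasing, $\pi(j)\ge j_0$, and
\begin{equation}\label{eq:round}
L_j/r\le j-\pi(j)\le L_j .
\end{equation}
\end{lemma}

\begin{proof}
The $L_j$ points in light vertices of $G_j$ have priority over those whose vertices become light later. They supply the leaders from step $j$ until none of them is free. The edges formed meanwhile are precisely the edges of $G_j$ that meet a light vertex, and each contains between $1$ and $r$ of these points. All these steps have light leaders, so $\pi(j)\ge j_0$. Finally, an edge that survives a round in $G_j$ also survives a round in $G_{j+1}$.
\end{proof}

Take $H_0=G_m$, and set $m_0=m$ and $m_{i+1}=\pi(m_i)$. Isolated vertices do not affect which edges a round deletes, so $H_i$ has the same edges as $G_{m_i}$. Let $I$ be the first $i$ with $m_i=j_0$, and put $y_i=m_i/m$. The light vertices of $H_I$ are isolated, so $s(H_0)\le I+1$.

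\subsection{The total light degree}

We use the bounded differences inequality~\cite{mcd} in the following form. If $Z$ is a function of $N$ independent variables, and altering one of them changes $Z$ by at most $d$, then $\pr(|Z-\ex Z|\ge x)\le2\exp(-2x^2/(Nd^2))$. Define
\[
\phi_c(y)=y^{\theta}f(rcy^{\theta}).
\]

\begin{lemma}\label{lem:D}
A.a.s.\ the following hold for all $1\le j\le m$, where $y=j/m$.
\begin{enumerate}
\item[(a)] If $y\ge1/\log n$, then $T_j=\theta\log(1/y)+O(\eta)$ and $D(T_j)/(rm)=\phi_c(y)+O(\eta)$.
\item[(b)] If $y<1/\log n$, then $D(T_j)/(rm)\le y^{6/5}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:law}, $T_j$ has mean $\theta\log(1/y)+O(1/j)$ and variance $O(1/j)$. Kolmogorov's maximal inequality then gives
\begin{equation}\label{eq:kolmogorov}
\pr\Big(\max_{J\le j\le m}|T_j-\ex T_j|\ge z\Big)=O\Big(\frac1{Jz^2}\Big).
\end{equation}
For fixed $t\ge0$ and $x=e^{-t}$, summing over the points gives
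\begin{equation}\label{eq:mean}
\ex D(t)=rm\,x\,\pr\big(\Bin(rm-1,x/n)\ge k-1\big).
\end{equation}

(a) The estimate of $T_j$ follows from~\eqref{eq:kolmogorov} with $J=\lceil m/\log n\rceil$ and $z=\eta$. The law $\Bin(N,p)$ is within total variation distance $Np^2$ of the Poisson law with the same mean, so~\eqref{eq:mean} equals $rm\,xf(rcx)+O(1)$. Altering the vertex and clock of one point changes $D(t)$ by at most $k$. Hence
\[
D(t)/(rm)=xf(rcx)+O(\eta)
\]
with probability $1-\exp(-\Omega(\log^2n))$. A.a.s.\ this holds simultaneously for $x=1/n,2/n,\dots,1$. It then holds for all $x\in[1/n,1]$, since $D$ is monotone and $xf(rcx)$ is Lipschitz. Now substitute $x=e^{-T_j}=y^\theta+O(\eta)$.

(b) Let $\omega=\log\log n$. By~\eqref{eq:kolmogorov} with $J=1$ and $z=\log\omega$, a.a.s.\ $e^{-T_j}=O(\omega y^\theta)$ for all $j\ge1$. By~\eqref{eq:mean}, $\ex D(t)=O(me^{-kt})$. Markov's inequality shows that $D(t)\ge\omega me^{-(k-1/10)t}$ has probability $O(e^{-t/10}/\omega)$, and the sum of these probabilities over integers $t\ge0$ is $o(1)$. By monotonicity, a.a.s.\ $D(t)=O(\omega me^{-(k-1/10)t})$ for all real $t\ge0$. Since $(r,k)\ne(2,2)$, we have $k\theta\ge4/3$. Therefore
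\[
D(T_j)/(rm)=O\big(\omega^{k+1}y^{4/3-1/10}\big)=O\big(\omega^{k+1}y^{1/30}\big)\,y^{6/5},
\]
and $\omega^{k+1}y^{1/30}=o(1)$ when $y<1/\log n$.
\end{proof}

Write $\phi_*$ for $\phi_c$ at $c=c_{r,k}$. The calculation in the next lemma is standard; compare~\cite[Section 7]{jl}.

\begin{lemma}\label{lem:calculus}
There is a constant $y_*\in(0,1)$ such that, uniformly for $0<y\le1$:
\begin{enumerate}
\item[(a)] $y-\phi_*(y)$ lies between two positive constant multiples of $y(y-y_*)^2$;
\item[(b)] $\phi_*(y)-\phi_c(y)$ has the sign of $c_{r,k}-c$, and its absolute value is $O(\xi)$, and is $\Omega(\xi)$ if $y\ge y_*/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $f'(\mu)=e^{-\mu}\mu^{k-2}/(k-2)!$, we have
\[
\frac{\mu h'(\mu)}{h(\mu)}=1-\frac{(r-1)(k-1)}{g(\mu)},\qquad\text{where } g(\mu)=\sum_{i\ge0}\frac{(k-1)!\,\mu^i}{(k-1+i)!}.
\]
The function $g$ increases from $1$ to $\infty$ with positive derivative, and $(r-1)(k-1)>1$. So $h$ decreases strictly up to some $\mu_*>0$, increases strictly after it, and satisfies $h''(\mu_*)>0$. By~\eqref{eq:threshold}, $h(\mu_*)=rc_{r,k}$. With $\mu=rc_{r,k}y^\theta$,
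\[
\big(\phi_*(y)/y\big)^{r-1}=h(\mu_*)/h(\mu),
\]
and $\mu=\mu_*$ corresponds to $y_*=f(\mu_*)^r\in(0,1)$. Thus $1-\phi_*(y)/y$ has a zero of order exactly two at $y_*$, and is bounded away from $0$ outside any neighbourhood of $y_*$. This proves (a). Part (b) is the mean value theorem in the variable $c$, because $0<f'\le1$ and $f'$ is continuous on $(0,\infty)$.
\end{proof}

\begin{corollary}\label{cor:L}
Let $w=K\sqrt{\xi+\eta}$, where $K\ge1$ is a sufficiently large constant. A.a.s.\ the following hold for all $j\ge j_0$, where $y=j/m$.
\begin{enumerate}
\item[(a)] $L_j/m=O(w^2+(y-y_*)^2)$.
\item[(b)] If $y\ge y_*/2$ and $|y-y_*|\ge w$, then $L_j/m=\Omega((y-y_*)^2)$.
\item[(c)] If $y\ge y_*/2$ and $c\le c_{r,k}-n^{-1/2+\eps}$, then $L_j/m=\Omega(\xi)$.
\item[(d)] If $1/\log n\le y<y_*/2$, then $L_j=\Omega(j)$.
\end{enumerate}
\end{corollary}

\begin{proof}
For $y\ge1/\log n$, Lemmas~\ref{lem:identity} and~\ref{lem:D}(a) give
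\[
L_j/(rm)=\big[y-\phi_*(y)\big]+\big[\phi_*(y)-\phi_c(y)\big]+O(\eta).
\]
Apply Lemma~\ref{lem:calculus}. The last two terms are $O(w^2/K^2)$, which gives (b) and also (a); for $y<1/\log n$, part (a) is trivial. In (c), the first bracket is non-negative, the second is $\Omega(\xi)$, and $\eta=o(\xi)$. In (d), the first bracket is $\Omega(y)$ and the other terms sum to at least $-O(n^{-1/2+\eps})=-o(y)$.
\end{proof}

\subsection{Counting the rounds}

Assume from now on that the conclusions of Lemma~\ref{lem:D} and Corollary~\ref{cor:L} hold. The rest of this section is deterministic. Call a round $i<I$ \emph{late} if $y_i<y_*/2$. Any other round $i<I$ is \emph{central} if $|y_i-y_*|<w$, and \emph{of scale $x$} if $x\le|y_i-y_*|<2x$, where $x\le1$ ranges over $w,2w,4w,\dots$.

\begin{lemma}\label{lem:count}
There are $O(1/x)$ rounds of each scale $x$, and $O(\log\log n)$ late rounds. Hence, if $N$ is the number of central rounds,
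\begin{equation}\label{eq:count}
I=N+O(1/w+\log\log n).
\end{equation}
\end{lemma}

\begin{proof}
Rounds of scale $x$ have $y_i$ in an interval of length $4x$. By~\eqref{eq:round} and Corollary~\ref{cor:L}(b), each satisfies $y_i-y_{i+1}=\Omega(x^2)$. So there are $O(1/x)$ of them, and summing over $x$ gives $O(1/w)$.

A late round with $y_i\ge1/\log n$ has $y_{i+1}\le(1-\Omega(1))y_i$, by~\eqref{eq:round} and Corollary~\ref{cor:L}(d). There are thus $O(\log\log n)$ such rounds. If $y_i<1/\log n$, then~\eqref{eq:round} and Lemmas~\ref{lem:identity} and~\ref{lem:D}(b) give
\[
y_{i+1}\le D(T_{m_i})/(rm)\le y_i^{6/5}.
\]
As $y_i\ge1/m$ for $i<I$, this too happens $O(\log\log n)$ times.
\end{proof}

\subsection{Subcritical: proof of Theorem~\ref{thm:strip}(a)}

Here $w=\Theta(\sqrt\xi)$. By~\eqref{eq:round} and Corollary~\ref{cor:L}(c), each central round decreases $y_i$ by $\Omega(\xi)$. So
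\begin{equation}\label{eq:central}
N=O(w/\xi+1)=O(\xi^{-1/2}),
\end{equation}
and~\eqref{eq:count} gives $s(H_0)\le I+1=O(\xi^{-1/2}+\log\log n)$.\qed

\subsection{Inside the critical window: proof of Theorem~\ref{thm:strip}(b)}

Here $n^{-1/4}\le w=O(n^{-1/4+\eps/2})$. Every round $i<I$ deletes an edge, so $N\le2wm+1$. Now~\eqref{eq:count} gives $s(H_0)\le I+1=O(n^{3/4+\eps/2})$.\qed

\section{Bounding the maximum depth}

Let $c=c_{r,k}-\xi$ with $0<\xi\le1/\log n$, so that $w=o(1)$. Let $S_i$ be the set of light vertices of $H_i$. The sets $S_0,\dots,S_I$ partition the vertices outside the $k$-core.

\subsection{The lower bound}

Corollary~\ref{cor:L}(b) and $L_{j_0}=0$ imply $j_0<(y_*+w)m$. Let $J=\lfloor(y_*+2w)m\rfloor\le m$. By~\eqref{eq:round} and Corollary~\ref{cor:L}(a), $j-\pi(j)=O(w^2m)$ for $(y_*+w)m\le j\le J$. So the first $\Omega(1/w)$ iterates $\pi^i(J)$ exceed $j_0$. Since $\pi$ is non-decreasing, $m_i\ge\pi^i(J)$, and therefore $I=\Omega(1/w)$.

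By induction on $i$, the first $i$ terms of any stripping sequence lie outside $H_i$. A vertex of $S_{I-1}$ thus has depth at least $I$. This proves the lower bound in Theorem~\ref{thm:depth}.

\subsection{Surplus points}

If $\xi<n^{-1/3}$, every depth is at most $n\le\xi^{-3}$. We may therefore assume that $\xi\ge n^{-1/3}$, so that Theorem~\ref{thm:strip}(a) and its proof apply with $\eps=1/6$.

We follow the plan of Gao and Molloy~\cite{gm}: expose the sets $S_i$, trace the deletion of a vertex backwards using the remaining randomness, and solve a second-order recurrence. The clocks provide an exposure after which the remaining choices are independent.

Call a point $p$ \emph{surplus} if its vertex belongs to $V(\tau_p)$. The non-surplus points of a vertex are its $k$ points with the largest clocks, or all its points if it has fewer than $k$. Let $\FF$ record all the clocks, the set of surplus points, and the vertices containing the non-surplus points.

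\begin{lemma}\label{lem:exposure}
$\FF$ determines every $V(t)$, the value $j_0$, and the edges and leaders of all steps $j>j_0$. None of these leaders is surplus. Given $\FF$, the surplus points are placed independently, each $p$ uniformly in $V(\tau_p)$.
\end{lemma}

\begin{proof}
The sets $V(t)$ can be read from the non-surplus points. The allocations consistent with $\FF$ are exactly those that put each surplus point $p$ somewhere in $V(\tau_p)$. They are equally likely, which proves the last claim.

Suppose that $j\ge j_0$ and that the steps before step $j$ are determined. Then so are $T_j$, the free points and, by Lemma~\ref{lem:identity}, the heavy vertices. A free surplus point $p$ lies in $V(\tau_p)\subseteq V(T_j)$, so its vertex is heavy. Hence $\FF$ identifies the free points in light vertices, together with their vertices. This tells us whether $j=j_0$, and if not, it determines the leader and $e_j$.
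\end{proof}

Put $t_i=T_{m_i}$. Round $i$ consists of the steps $j$ with $m_{i+1}<j\le m_i$. Its leaders lie in $S_i$, and the other points it uses have clocks in $(t_i,t_{i+1}]$. By Lemma~\ref{lem:identity}, $S_0=[n]\setminus V(0)$ and $S_i=V(t_{i-1})\setminus V(t_i)$ for $i\ge1$.

Let $u\in S_i$ with $i\ge1$. Its \emph{trigger} is its point with the $k$-th largest clock. This clock lies in $(t_{i-1},t_i]$, and $u$ supplies no leader before round $i$. So the trigger is used in round $i-1$, and the surplus points of $u$ are used in rounds before $i$. For each of these points, including the trigger, the vertex that holds the leader of its edge is a \emph{parent} of $u$. Vertices of $S_0$ have no parents. Once the parents of $u$ are deleted, $u$ has at most $k-1$ points left.

For $v$ outside the $k$-core, let $R(v)$ be the smallest set that contains $v$ and is closed under taking parents. Listed in order of rounds, $R(v)$ is a stripping sequence ending with $v$. So the depth of $v$ is at most $|R(v)|$. Define
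\[
a_i=|R(v)\cap S_i|,\qquad A_i=\sum_{\ell\ge i}a_\ell,\qquad q_i=\sum_p\frac1{|V(\tau_p)|},
\]
where the last sum is over the surplus points used in round $i$.

\begin{lemma}\label{lem:recurrence}
A.a.s.\ for every $v$ outside the $k$-core and every $i<I$,
\[
a_i\le a_{i+1}+2q_iA_{i+1}+4\log n .
\]
\end{lemma}

\begin{proof}
Let $R'$ be the part of $R(v)$ in $S_{i+1}\cup\dots\cup S_I$, and let $X$ count the surplus points used in round $i$ that lie in $R'$. Each vertex of $R(v)\cap S_i$ other than $v$ is a parent either through one of these points or through the trigger of a vertex in $R(v)\cap S_{i+1}$. Thus $a_i\le1+a_{i+1}+X$.

Condition on $\FF$ and on the positions of the surplus points used in rounds after $i$. This determines $R'$. By Lemma~\ref{lem:exposure}, $X$ is then a sum of independent indicators with mean at most $q_iA_{i+1}$. So $\ex e^X\le\exp(2q_iA_{i+1})$, and $X\ge2q_iA_{i+1}+3\log n$ has probability at most $n^{-3}$. There are at most $n^2$ pairs $(v,i)$.
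\end{proof}

\subsection{The upper bound}

For $0\le i\le I$, let $\rho_i=w+|y_i-y_*|$, so that $w\le\rho_i\le2$.

\begin{lemma}\label{lem:sums}
A.a.s.\ $\sum_{i<I}(\rho_i+q_i/\rho_i)=O(\log(1/\xi))$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:count} and~\eqref{eq:central}, the central rounds contribute $O(1)$ to $\sum\rho_i$, and so does each of the $O(\log(1/\xi))$ scales. The late rounds contribute $O(\log\log n)$. Since $\xi\le1/\log n$, we get $\sum\rho_i=O(\log(1/\xi))$.

The set $V(\tau_p)$ does not depend on where $p$ is placed. Given the clocks and the positions of all other points, $p$ is therefore surplus with probability $|V(\tau_p)|/n$. Hence $\ex\sum q_i\le rm/n=O(1)$, and a.a.s.\ $\sum q_i\le\log(1/\xi)$.

It remains to show that $q_i=O(\rho_i^2)$ whenever $\rho_i$ is below a small constant, for then $q_i/\rho_i=O(\rho_i+q_i)$ for all $i$. By~\eqref{eq:round} and Corollary~\ref{cor:L}(a), $y_i-y_{i+1}=O(\rho_i^2)$. So for small $\rho_i$ we have $y_{i+1}\ge y_*/2$, and Lemma~\ref{lem:D}(a) gives $t_{i+1}\le t_*:=\log(2/y_*)$. The variable $|V(t_*)|$ has mean $n\,\pr(\Bin(rm,e^{-t_*}/n)\ge k)=\Omega(n)$, and altering one point changes it by at most $1$. Thus a.a.s.\ $|V(t_*)|=\Omega(n)$, and
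\[
q_i\le\frac{r(m_i-m_{i+1})}{|V(t_*)|}=O(\rho_i^2).\qedhere
\]
\end{proof}

To solve the recurrence, put $W_i=a_i+\rho_iA_i$. The weight $\rho_i$ plays the role that $\sqrt{|S_i|/n}$ has in~\cite{gm,g2}. By Lemma~\ref{lem:recurrence}, for $i<I$,
\begin{align*}
W_i=(1+\rho_i)a_i+\rho_iA_{i+1}
&\le(1+\rho_i)\big(a_{i+1}+(\rho_i+2q_i)A_{i+1}+4\log n\big)\\
&\le\lambda_i\,(W_{i+1}+4\log n),
\end{align*}
where
\[
\lambda_i=(1+\rho_i)(1+2q_i/\rho_i)\max\{1,\rho_i/\rho_{i+1}\}.
\]
As $y_i$ is decreasing, $\rho_i$ first decreases and then increases. So the product of the factors $\max\{1,\rho_i/\rho_{i+1}\}$ telescopes and is at most $2/w$. With Lemma~\ref{lem:sums}, this gives $\prod_{i<I}\lambda_i\le\xi^{-O(1)}$. Moreover $W_I\le3$, $\log n\le1/\xi$, and $I=O(1/\xi)$ by the proof of Theorem~\ref{thm:strip}(a). Therefore, a.a.s.\ for every $v$ outside the $k$-core,
\[
|R(v)|=A_0\le\frac{W_0}{w}\le\frac{3+4I\log n}{w}\prod_{i<I}\lambda_i\le\xi^{-b},
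\]
for a constant $b=b(r,k)\ge3$. This completes the proof of Theorem~\ref{thm:depth}.\qed

\end{document}
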